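# Causal inference under weak unobserved confounding of arbitrary form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uncertainty intervals for causal effects are often built from one bias parameter: the correlation $\rho$ between the errors of a probit treatment equation and an additive outcome equation. We determine what a correlation bound implies when the equations are unknown and the covariates are themselves confounded. The errors are jointly normal vectors of any dimension, with covariance eigenvalues in $[1-\rho,1+\rho]$. With any number of monotone covariates, the identified set for the average causal effect is exactly the interval given by the probit model. The same holds, up to an exponentially small error, with as many as $e^{c/\rho}$ binary covariates generated by arbitrary equations. This order is optimal. With $e^{C/\rho}$ binary covariates, the identified set can fill nearly the whole no-assumption interval, although the data look like a randomized trial.

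*Keywords:* Average treatment effect; bias amplification; collider bias; Gaussian noise stability; sensitivity analysis; uncertainty intervals.

## 1 Introduction

Adjusting for covariates recovers a causal effect when the unexplained parts of treatment and outcome are unrelated, which the data cannot confirm. Genbäck and de Luna (2019) allow these parts to have correlation $\rho$, derive the resulting bias, and widen confidence intervals accordingly. Their calculation takes treatment to follow a probit equation with a scalar error that enters the outcome linearly, and it takes the covariates to be exogenous. An investigator who believes that confounding is weak seldom knows that it has this form. We therefore ask which causal effects are compatible with the data when the errors are weakly correlated and the equations are unknown.

The correlation parameter comes from selection models (Heckman, 1979; Copas and Li, 1997). Copula models free the outcome distribution but keep scalar errors and monotone equations (Arellano and Bonhomme, 2017; Balgi et al., 2025). Nonparametric sensitivity models instead bound the confounding that remains *after* conditioning on the covariates (Rosenbaum, 2002; Tan, 2006; Dorn and Guo, 2023). It is not evident that weakly related errors leave little such confounding, because conditioning can create and amplify dependence. Ding and Miratrix (2015) find that collider bias tends to be small in linear systems. Ding, VanderWeele and Robins (2017) show how instruments amplify bias, and Diegert, Masten and Poirier (2022) treat endogenous controls in linear regression. None of these gives a bound for arbitrary equations with many confounded covariates.

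This paper gives the sharp bound and locates the point at which it fails. Theorem 1 shows that the probit model is the worst case among all treatment and outcome equations, with no inflation of $\rho$, even after adjustment for exponentially many arbitrary discrete covariates. Theorem 2 shows that with more covariates, still exponentially many in $1/\rho$, the assumption of weak confounding can lose almost all its content. Without covariates, the inequality behind Theorem 1 is that of Borell (1985). Its persistence under conditioning and the matching failure are, to our knowledge, new.

Section 2 sets up the model. Section 3 gives the bounds and the uncertainty intervals, and Section 4 the amplification result. Section 5 discusses limitations. Lemmas are collected in Appendix A and the main proofs in Appendix B.

## 2 Identification and bias parameter

### 2.1 Model with unknown equations

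We observe covariates $x=(x_1,\dots,x_K)$, a treatment $z\in\{0,1\}$ and an outcome $y=y^z$. The target is $\tau=E(y^1-y^0)$. Writing $x_{<t}=(x_1,\dots,x_{t-1})$, let
$$
x_t=f_t(x_{<t},e_t),\qquad z=f_z(x,\eta),\qquad y^j=f^j(x,\varepsilon^j),\quad j=0,1. \tag{1}
$$
The functions are measurable and unknown. Each error is a vector of unknown finite dimension.

**Assumption 1.** For $j=0,1$, the vector $(e_1,\dots,e_K,\eta,\varepsilon^j)$ is normal with mean zero, and the eigenvalues of its covariance matrix lie in $[1-\rho,1+\rho]$, where $0<\rho<1$.

For standardized scalar errors and exogenous covariates, this says $|\mathrm{Corr}(\eta,\varepsilon^j)|\le\rho$. In general any two errors may be correlated, so a covariate may be a collider, a proxy for a confounder and a cause of treatment all at once.

Model (1) also covers any single decision in a larger recursive system whose errors satisfy the eigenvalue bound. Take a binary variable as $z$ and its predecessors as $x$, and collect all later errors in $\varepsilon^j$. Mediators and later treatments are thus allowed in any number.

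**Assumption 2.** Each covariate is known to be of one of two kinds.

(a) *Monotone:* $x_t=\psi_t(x_{<t},v_t(x_{<t})'e_t)$ is real, where $v_t$ is an unknown unit vector and $\psi_t$ is an unknown function, nondecreasing in its last argument.

(b) *Unrestricted:* $x_t\in\{1,\dots,k\}$ and $f_t$ is arbitrary.

Let $N$ be the number of unrestricted covariates. The monotone kind includes location–scale, quantile, ordinal and censored equations, with arbitrary dependence on earlier covariates. Let $p(x)=\Pr(z=1\mid x)$.

**Assumption 3.**

(a) $0<p(x)<1$ almost surely.

(b) $y^0,y^1\in[0,1]$, and $p_0\le p(x)\le1-p_0$ almost surely for some $p_0>0$.

### 2.2 Identified set and probit reference model

Fix the law of $(x,z,y)$. The identified set $T(\rho)$ consists of the values of $\tau$ in all models (1) that generate this law and satisfy the assumptions in force.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and put $g(x)=\Phi^{-1}(p(x))$. Let $F_j(\cdot\mid x)$ be the distribution function of $y$ given $x$ and $z=j$. For $|r|<1$, take a standard normal pair $(\eta,\varepsilon)$ with correlation $r$, independent of $x$. The *reference model* is
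$$
z=\mathbf I\{g(x)+\eta>0\},\qquad y^j=F_j^{-1}\{H_{j,r}(\varepsilon\mid x)\mid x\}, \tag{2}
$$
where $H_{j,r}(\cdot\mid x)$ is the distribution function of $\varepsilon$ given $x$ and $z=j$. This is the Gaussian copula selection model (see Arellano and Bonhomme, 2017). It reproduces the observed law for every $r$.

Write $\tau(r)$ for its average causal effect, which is a known functional of the observed law. In particular, $\tau(0)$ is the usual covariate-adjusted contrast. Under Assumption 3b,
$$
\tau(0)-\tau(r)=r\,E\{s_1(x)\lambda_1(g(x))+s_0(x)\lambda_0(g(x))\}+o(r), \tag{3}
$$
where $\lambda_1=\phi/\Phi$, $\lambda_0=\phi/(1-\Phi)$ and $s_j(x)=\int\phi[\Phi^{-1}\{F_j(t\mid x)\}]\,dt$. For a normal law this integral is the standard deviation. Thus (3) has the form of the bias in Proposition 3 of Genbäck and de Luna (2019).

## 3 Sharp bounds: bias and inference

### 3.1 Bias bounds

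Let $\Gamma_r(p,q)=\Pr\{\Phi(G_1)\le p,\ \Phi(G_2)\le q\}$ for a standard normal pair $(G_1,G_2)$ with correlation $r$.

**Proposition 1** (Confounding after adjustment). *Under Assumptions 1 and 2, for $j=0,1$ there is a function $\delta_j\ge0$ with*
$$
E\,\delta_j(x)\le24\,Nk\,e^{-1/(36\rho)}
$$
*such that, for almost every $x$ and every Borel set $B$,*
$$
\Gamma_{-\rho}(\pi,q)-\delta_j(x)\le\Pr(z=j,\ y^j\in B\mid x)\le\Gamma_\rho(\pi,q)+\delta_j(x),
$$
*where $\pi=\Pr(z=j\mid x)$ and $q=\Pr(y^j\in B\mid x)$.*

**Theorem 1** (The probit model is the worst case). *Let Assumptions 1, 2 and 3a hold.*

*(a) Suppose that $N=0$ and that the potential outcomes in (2) are integrable at $r=\pm\rho$. Then*
$$
T(\rho)=[\tau(\rho),\tau(-\rho)].
$$

*(b) For any $N$, under Assumption 3b,*
$$
[\tau(\rho),\tau(-\rho)]\subseteq T(\rho)\subseteq[\tau(\rho)-\Delta,\ \tau(-\rho)+\Delta],\qquad \Delta=C_0\sqrt{Nk}\,e^{-1/(72\rho)},
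$$
*where $C_0$ depends only on $p_0$.*

Neither the dimensions of the errors nor the number of monotone covariates appears in these bounds. The unrestricted covariates create up to $k^N$ strata, and the equations may differ arbitrarily between strata, yet $\Delta$ depends only on $Nk$.

### 3.2 Uncertainty intervals

Suppose that $\hat L$ is a lower confidence limit for $\tau(\rho)$ and $\hat U$ an upper confidence limit for $\tau(-\rho)$, each at level $1-\alpha/2$. By Theorem 1 and the union bound,
$$
UI=[\hat L-\Delta,\ \hat U+\Delta] \tag{4}
$$
contains all of $T(\rho)$ with probability at least $1-\alpha$, with $\Delta=0$ when $N=0$. It is therefore an uncertainty interval in the sense of Vansteelandt et al. (2006). Inference carried out in the reference model remains valid when its equations are wrong.

Conversely, an interval with coverage $1-\alpha$ in every admissible model covers each point of $T(\rho)$ with probability at least $1-\alpha$. By Fubini's theorem, its expected length is at least $1-\alpha$ times the length of any interval contained in $T(\rho)$. This holds at every sample size.

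## 4 Amplification of weak confounding

Call a law of $(x,z,y)$ a *null trial law* if $(z,y)$ is uniform on $\{0,1\}^2$ and independent of $x$. Such data would arise from a randomized trial of an ineffective treatment. With no assumption on confounding, the identified set is $[-1/2,1/2]$ (Manski, 1990). By (3), the probit interval has endpoints $\pm2\rho/\pi+o(\rho)$.

**Theorem 2** (The range of Theorem 1 is of optimal order). *There are absolute constants $c,C,\rho_0>0$ with the following properties under Assumptions 1–3.*

*(a) If $\rho\le\rho_0$ and $N\ge e^{C/\rho}$, there is a null trial law with $N$ unrestricted binary covariates for which*
$$
T(\rho)\supseteq[-\tfrac12+\rho,\ \tfrac12-\rho].
$$

*(b) For every $\rho$ and $k\ge2$, there is a null trial law with one unrestricted $k$-level covariate for which $T(\rho)\supseteq[-b,b]$, where $b\ge c\min(1,\rho^2\log k)$. For fixed $\rho$, $b\to1/2$ as $k\to\infty$.*

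Thus the condition $\log(Nk)\lesssim1/\rho$ is needed in $N$ and in $k$ separately. In part (a), every valid uncertainty interval has expected length at least $(1-\alpha)(1-2\rho)$. Table 1 summarizes the results.

**Table 1.** The identified set under Assumption 1.

| Covariates | Identified set |
|---|---|
| Any number, all monotone | Exactly the probit interval |
| Also $N$ unrestricted, with $\log(Nk)\le1/(72\rho)$ | The probit interval, up to $C_0e^{-1/(144\rho)}$ |
| $N\ge e^{C/\rho}$ unrestricted binary | Can be nearly the no-assumption interval |
| One unrestricted, with $k$ levels | Can have length of order $\min(1,\rho^2\log k)$ or more |

In both constructions, the covariates reveal a direction in which the hidden causes are very large, but conceal the sign. Treatment and outcome each recover that sign from a weak signal, and the sign then acts as a strong confounder. This resembles secret key agreement by public discussion (Maurer, 1993). Part (b) adapts the device of transmitting the index of a Gaussian maximum (Hadar et al., 2019).

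Part (a) needs more than this device, because a single maximum gives nearly total confounding only when $\log k\gg\rho^{-2}$. We build a hierarchy in which each level doubles the hidden amplitude at a geometrically decreasing cost. Its covariates are two-sided thresholds of linear indices. One-sided thresholds, by Theorem 1(a), are harmless in any number.

## 5 Discussion

A correlation bound supports the probit interval far outside the probit model. Within the range of Theorem 1, collider bias and bias amplification add essentially nothing to the worst case. Beyond it, a bound on the dependence between errors is no substitute for a bound on the confounding that remains after adjustment.

There are four limitations.

- Joint normality is a substantive assumption on how the errors depend on each other, although it does not restrict the distributions of treatment and outcome.
- The constants are not optimized, and those in Theorems 1(b) and 2(a) are far apart. Theorem 1(a) is exact for every $\rho$, but $\Delta$ is numerically useful only for very small $\rho$.
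- Confidence limits for $\tau(\pm\rho)$ still require the usual conditions for estimating the observed law.
- Joint interventions on several treatments are not covered.

## Appendix A

We write $\preceq$ for the positive semidefinite order and $G$ for a standard normal vector. Three published results are used.

- *Gaussian isoperimetry* (Borell, 1975). If $B^s$ is the closed $s$-neighbourhood of a Borel set $B$, then $\Phi^{-1}\{\Pr(G\in B^s)\}\ge\Phi^{-1}\{\Pr(G\in B)\}+s$.
- *Contraction* (Caffarelli, 2000). A law with density $e^{-V}$, where $\nabla^2V\succeq I$, is the image of the law of $G$ under a 1-Lipschitz map.
- *Marginals* (Prékopa, 1973). Marginals of log-concave functions are log-concave.

Lemma 1 is a version of Borell's (1985) inequality. It uses the Lipschitz property of smoothed indicators, familiar from Bakry and Ledoux (1996) and Mossel and Neeman (2015).

**Lemma 1.** *Let $U$ have density $e^{-V}$ with $\nabla^2V\succeq H\succ0$. Let $W_i=A_iU+\xi_i$ for $i=1,2$, where $U,\xi_1,\xi_2$ are independent and $\xi_i\sim\mathrm N(0,D_i)$ with $D_i\succ0$. Suppose that*
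$$
A_iH^{-1}A_i'\preceq\frac{\rho}{1-\rho}D_i.
$$
*Then, for Borel sets $B_i$ with $p_i=\Pr(W_i\in B_i)$,*
$$
\Gamma_{-\rho}(p_1,p_2)\le\Pr(W_1\in B_1,W_2\in B_2)\le\Gamma_\rho(p_1,p_2).
$$

*Proof.* We may assume $0<p_i<1$. Put $\ell^2=\rho/(1-\rho)$ and $h_i(u)=\Pr(A_iu+\xi_i\in B_i)$. The Neyman–Pearson lemma for two normal laws gives
$$
|\Phi^{-1}(h_i(u))-\Phi^{-1}(h_i(\tilde u))|\le|D_i^{-1/2}A_i(u-\tilde u)|\le\ell\,|H^{1/2}(u-\tilde u)|.
$$
By contraction, $H^{1/2}U$ can be represented as a 1-Lipschitz function of $G$. Hence $\Phi^{-1}(h_i(U))$ is an $\ell$-Lipschitz function of $G$. By isoperimetry, its distribution function $F$ satisfies $\Phi^{-1}(F(t+\ell s))\ge\Phi^{-1}(F(t))+s$ for $s\ge0$. It therefore has the law of $\psi_i(Z)$, where $Z\sim\mathrm N(0,1)$ and $\psi_i=F^{-1}\circ\Phi$ is nondecreasing and $\ell$-Lipschitz.

Choose $c_i$ with $E\Phi(c_i+\ell Z)=p_i$. Since $c_i+\ell t-\psi_i(t)$ is nondecreasing, the mean-zero variable $\Phi(c_i+\ell Z)-\Phi(\psi_i(Z))$ changes sign at most once, from negative to positive. Its product with any bounded nondecreasing function of $Z$ thus has nonnegative mean. The rearrangement inequality, followed by two uses of this fact, gives
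$$
E\,h_1(U)h_2(U)\le E\,\Phi(\psi_1(Z))\Phi(\psi_2(Z))\le E\,\Phi(c_1+\ell Z)\Phi(c_2+\ell Z).
$$
The last term is a bivariate normal probability with margins $p_1,p_2$ and correlation $\ell^2/(1+\ell^2)=\rho$. This proves the upper bound. Applying it to the complement of $B_2$ proves the lower bound. ∎

The next lemma writes the errors as a common cause plus independent noise. Using such a decomposition to obtain log-concavity from a spectral condition is an idea of Bauerschmidt and Bodineau (2019). The choice of noise covariance below is what preserves the value of $\rho$.

**Lemma 2.** *Let $(1-\rho)I\preceq R\preceq(1+\rho)I$, with coordinates divided into blocks $X,1,2$. Consider either*

*(i) $\kappa=0$ and $d=(1-\rho)^2/(1+\rho)$, or*

*(ii) $\rho<1/5$, $\kappa=1/(12\rho)$ and $d=1-5\rho$.*

*Then $R=AA'+\mathrm{diag}(dI,D_1,D_2)$ for some $D_i\succ0$ and some $A$ with row blocks $A_X,A_1,A_2$, such that*
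$$
H=I-\kappa A_X'A_X\succ0,\qquad A_iH^{-1}A_i'=\frac{\rho}{1-\rho}D_i,\quad i=1,2.
$$

*Proof.* Let $W$ denote blocks 1 and 2 together. Put $M=R-(1-\rho)I$ and $F=R_{WX}$. Since $0\preceq M\preceq2\rho I$, we have $M^2\preceq2\rho M$. Taking the $WW$ block gives
$$
FF'\preceq M_{WW}(2\rho I-M_{WW}).
$$

In case (i), set $Q=0$. In case (ii), $R_{XX}-dI\preceq6\rho I$, and we set
$$
Q=F\{\kappa^{-1}I-(R_{XX}-dI)\}^{-1}F',\qquad\text{so that}\quad0\preceq Q\preceq FF'/(6\rho).
$$
In both cases $Q\preceq M_{WW}/3$ and $Q\preceq2\rho I-M_{WW}$. Thus $S=R_{WW}+Q$ satisfies $0\prec S\preceq(1+\rho)I$.

Define $D_i=(1-\rho)S_{ii}$ and $D_W=\mathrm{diag}(D_1,D_2)$. With $J=\mathrm{diag}(I,-I)$,
$$
D_W=\frac{1-\rho}{2}(S+JSJ)\preceq\frac{1-\rho}{2}\{S+(1+\rho)I\}\preceq(1-\rho)I+\theta M_{WW},
$$
where $\theta=(1-\rho)/2$ in case (i) and $\theta=2/3$ in case (ii). In both cases $\theta=\lambda/(1+\lambda)$, where $\lambda=(1-\rho-d)/(2\rho)$.

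We claim that $\Sigma=R-\mathrm{diag}(dI,D_W)\succeq0$. Write $M=CC'$. For a vector $w=(w_X,w_W)$, put $a=C_X'w_X$ and $b=C_W'w_W$. Since $|a|^2\le2\rho|w_X|^2$,
$$
w'\Sigma w\ge|a+b|^2+\lambda|a|^2-\frac{\lambda}{1+\lambda}|b|^2=(1+\lambda)\Big|a+\frac b{1+\lambda}\Big|^2\ge0.
$$

So we may write $\Sigma=AA'$. In case (ii), $\kappa\|A_XA_X'\|\le1/2$, and hence $H\succ0$ in both cases. The Woodbury identity gives
$$
A_WH^{-1}A_W'=\Sigma_{WW}+Q=S-D_W.
$$
The diagonal blocks of this matrix are $\rho S_{ii}=\rho D_i/(1-\rho)$. ∎

**Lemma 3.** *Let $B$ be a Borel set, $d>0$ and $0<\omega\le1$. The function $h(s)=\omega+\Pr(s+\sqrt d\,G\in B)$ satisfies*
$$
\nabla^2\log h(s)\preceq d^{-1}\{3\log(2/\omega)+1\}I\quad\text{for all }s.
$$

*Proof.* Let $\nu$ be the law with density $\{\omega+\mathbf I(s+\sqrt d\,G\in B)\}/h(s)$ relative to the law of $G$. This density is at most $2/\omega$. Differentiating the normal kernel gives $\nabla^2\log h(s)=\{\mathrm{Cov}_\nu(G)-I\}/d$. For a unit vector $v$, Jensen's inequality gives
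$$
\tfrac38E_\nu(v'G)^2\le\log E_\nu e^{3(v'G)^2/8}\le\log(2/\omega)+\log2.
$$
Hence $\mathrm{Var}_\nu(v'G)\le3\log(2/\omega)+2$. ∎

**Lemma 4.** *Let $z$ be a function of $(x,\eta)$ and $s$ a function of $(x,\varepsilon)$. Let $u$ be symmetric about zero given $x$. Suppose that, given $(x,u)$, $z$ and $s$ are independent Bernoulli variables with mean $\Phi(\gamma u)$. Put*
$$
b=\tfrac12E\{2\Phi(\gamma u)-1\}^2.
$$
*After independent standard normal coordinates are appended to $\varepsilon$, every $\tau\in[-b,b]$ is attained by binary potential outcomes that are functions of $(x,\varepsilon)$ and give a null trial law.*

*Proof.* Given $x$, both $z$ and $s$ have mean $1/2$. Let $e(x)=\Pr(z\ne s\mid x)$. Then
$$
\tfrac12-e(x)=\tfrac12E[\{2\Phi(\gamma u)-1\}^2\mid x]\ge0.
$$
Use a new coordinate to generate a Bernoulli variable $V$ with mean $\beta(x)=\{1/2-e(x)\}/\{1-e(x)\}$. Set
$$
(y^1,y^0)=\begin{cases}(V,\,0),&s=1,\\(1,\,1-V),&s=0.\end{cases}
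$$
Then $\Pr(y=1\mid x,z=1)=\Pr(y=0\mid x,z=0)=(1-e)\beta+e=1/2$. Moreover, $E(y^1-y^0\mid x)=\beta\ge1/2-e$, so $\tau\ge b$.

Replacing each $y^j$ by $1-y^j$ preserves the observed law and reverses the sign of $\tau$. Choosing between the two versions with a further independent coordinate gives all intermediate values. ∎

## Appendix B

### Proof of Proposition 1

Fix $j$ and put $\omega=4e^{-1/(36\rho)}$. If $N\ge1$ and $\omega>1$, take $\delta_j\equiv1$. Otherwise, apply Lemma 2 to the covariance matrix in Assumption 1, with blocks $(e_1,\dots,e_K)$, $\eta$ and $\varepsilon^j$. Use case (i) if $N=0$. Use case (ii) if $N\ge1$, noting that $\omega\le1$ implies $\rho<1/5$.

We may then represent the errors as $AU+\xi$, where $U$ is standard normal and the noises of the different equations are independent of each other and of $U$. Write $A_{(t)}$ for the rows of $A_X$ that belong to $e_t$.

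*Step 1: the likelihood of the covariates.* Given $x_{<t}$ and $U=u$, we have $e_t\sim\mathrm N(A_{(t)}u,dI)$. We describe the conditional density $h_t(u)$ of $x_t$ relative to a measure $\nu_t$ that does not depend on $u$. Dependence on $x_1,\dots,x_t$ is suppressed.

For an unrestricted covariate, $\nu_t$ is counting measure, and $h_t(u)=\Pr(A_{(t)}u+\sqrt d\,G\in B_t)$ for a Borel set $B_t$.

For a monotone covariate, the index $w=v_t'e_t$ is $\mathrm N(\mu,d)$ with $\mu=v_t'A_{(t)}u$. Let $\nu_t$ be the law of $x_t$ at $\mu=0$. The values of $w$ that produce a given $x_t$ form an interval $I_t$, and only countably many of these intervals have positive length. If $I_t$ has positive length, then $h_t=\Pr_\mu(w\in I_t)/\Pr_0(w\in I_t)$. If $I_t=\{w\}$, then $h_t=\exp\{(\mu w-\mu^2/2)/d\}$. Both functions are positive, smooth and log-concave in $u$, the first by Prékopa's theorem.

*Step 2: a strongly log-concave approximation.* Put $\tilde h_t=h_t+\omega$ for unrestricted covariates and $\tilde h_t=h_t$ otherwise. Let $P_x$ and $\tilde P_x$ be the laws with densities proportional to $\prod_th_t$ and $\prod_t\tilde h_t$, relative to the standard normal law. Denote the normalizing constants by $m(x)$ and $\tilde m(x)$. Then $P_x$ is the law of $U$ given $x$, and $m$ is the density of $x$ relative to the measure $\nu$ composed from the $\nu_t$.

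When $N\ge1$,
$$
3\log(2/\omega)+1=\frac1{12\rho}-3\log2+1\le\frac{1-5\rho}{12\rho}=\kappa d.
$$
Lemma 3 and Step 1 therefore give $\nabla^2\log\tilde h_t\preceq\kappa A_{(t)}'A_{(t)}$ for every $t$. When $N=0$, the same holds with $\kappa=0$. In both cases the negative logarithm of the Lebesgue density of $\tilde P_x$ has Hessian at least
$$
I-\kappa\sum_tA_{(t)}'A_{(t)}=H.
$$

*Step 3: the approximation error.* Since $\tilde P_x\ge(m/\tilde m)P_x$, the total variation distance between the two laws is at most $\delta(x)=1-m(x)/\tilde m(x)$. Integrating out $x_K,\dots,x_1$ in turn, for fixed $u$, gives $\int\tilde m\,d\nu=(1+k\omega)^N$. Hence
$$
E\,\delta(x)=\int\frac m{\tilde m}(\tilde m-m)\,d\nu\le\min\{1,(1+k\omega)^N-1\}\le2Nk\omega.
$$

*Step 4: conclusion.* Given $x$, the events $\{z=j\}$ and $\{y^j\in B\}$ have the form $\{\eta\in B_1\}$ and $\{\varepsilon^j\in B_2\}$. The noises in $\eta$ and $\varepsilon^j$ are independent of $(x,U)$. By Step 2 and Lemma 2, the inequalities of Lemma 1 hold when $U\sim\tilde P_x$.

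Replacing $\tilde P_x$ by $P_x$ changes each of the three probabilities involved by at most $\delta(x)$, and $\Gamma_r$ is 1-Lipschitz in each argument. The proposition follows with $\delta_j=3\delta$. ∎

### Proof of Theorem 1 and of (3)

Fix $x$, $j$ and a real number $t$, and let $\pi=\Pr(z=j\mid x)$. For $|r|<1$, the function $\Gamma_r(\pi,\cdot)$ increases strictly and continuously from $0$ to $\pi$. Define $Q(r)$ by
$$
\Gamma_r(\pi,Q(r))=\Pr(z=j,\ y>t\mid x). \tag{5}
$$
Because $\Gamma_r$ is continuous and nondecreasing in $r$, $Q$ is continuous and nonincreasing. In the reference model $y^j$ is nondecreasing in $\varepsilon$. So $\Pr(y^j>t\mid x)$ equals $Q(r)$ there when $j=1$, and $Q(-r)$ when $j=0$. Integrating these tail probabilities and using dominated convergence shows that $\tau(r)$ is continuous and nonincreasing on $[-\rho,\rho]$.

Generate the covariates from their successive conditional quantile functions, using independent scalar normal errors. The reference model then satisfies Assumptions 1 and 2 whenever $|r|\le\rho$. Hence $[\tau(\rho),\tau(-\rho)]\subseteq T(\rho)$.

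Now take any compatible model and let $q=\Pr(y^j>t\mid x)$. If $N=0$, Proposition 1 and (5) give $Q(\rho)\le q\le Q(-\rho)$. Integrating over $t$ and $x$ in each arm proves (a).

For (b), we may assume $N\ge1$. We may also assume $\rho\le1/2$, since otherwise the claim is trivial for large $C_0$. If $q<Q(\rho)$, Proposition 1 gives
$$
\delta_j(x)\ge\int_q^{Q(\rho)}a(w)\,dw,\qquad a(w)=\frac{\partial\Gamma_\rho(\pi,w)}{\partial w}=\Phi\left\{\frac{\Phi^{-1}(\pi)-\rho\,\Phi^{-1}(w)}{\sqrt{1-\rho^2}}\right\}.
$$
As $\rho^2/(1-\rho^2)\le1/3$, the normal tail bound shows that $\int_0^1dw/a(w)\le C_1$, where $C_1$ depends only on $p_0$. By the Cauchy–Schwarz inequality, $\{Q(\rho)-q\}^2\le C_1\delta_j(x)$. The same argument applies when $q>Q(-\rho)$. Integrating over $t\in[0,1]$ and $x$, and using $E\sqrt{\delta_j}\le\sqrt{E\delta_j}$, proves (b).

For (3), note that $Q$ is constant if it takes the value 0 or 1. Otherwise, differentiating (5) with $w=\Phi^{-1}(Q(r))$ gives
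$$
Q'(r)=-\frac{\phi(w)}{\sqrt{1-r^2}}\,\lambda_1\left\{\frac{\Phi^{-1}(\pi)-rw}{\sqrt{1-r^2}}\right\}.
$$
Under Assumption 3b this is uniformly bounded for $|r|\le1/2$. We may therefore differentiate under the integrals at $r=0$, which gives (3). ∎

### Proof of Theorem 2

We use the bound $\Phi(-t)\ge c_0e^{-t^2}$ for $t\ge0$, where $c_0>0$ is absolute.

**Part (a).** Put $m_l=2^{l-1}$ and choose $L$ with $1/\rho\le m_L<2/\rho$. For $1\le l\le L$, define
$$
q_l=(3/4)^{l-1},\qquad a_l=\frac{\rho q_l}8,\qquad\gamma_l=\sqrt{\frac{a_l}{1-a_l}},\qquad b_l=\frac{50q_l}{\gamma_l}.
$$
Since $\sum_lq_l\le4$ and $a_l\le\gamma_l^2\le2a_l$,
$$
\sum_la_l\le\frac\rho2,\qquad\sum_lb_l^2\le\frac{80000}\rho,\qquad4\gamma_lm_l\le b_l. \tag{6}
$$

*Step 1: the hierarchy.* A *unit of level $l$* consists of a hidden standard normal vector $U$ and a sequence of binary covariates. The covariates determine whether the unit *succeeds* and, if it does, a unit vector $v$. We maintain the following property:

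> Given any successful value of the unit's covariates, $u=v'U$ is symmetric about zero, and $|u|\ge m_l$ with probability at least $1/2$.

Let $\pi_l$ be the probability of success. A unit of level 0 is one hidden normal variable with no covariates. It always succeeds, with $v=1$, and the property holds because $m_0=1/2$.

To build level $l$, take $n_l=\lceil32/\pi_{l-1}\rceil$ independent units of level $l-1$, and let $U$ concatenate their hidden vectors. Add one covariate, with error
$$
e=\sqrt{a_l}\,U+\sqrt{1-a_l}\,\xi,
$$
where $\xi$ is a new standard normal vector. If fewer than 16 subunits succeed, this covariate is 0. Otherwise, take the vectors $v_1,\dots,v_{16}$ of the first 16 successful subunits, each in its own coordinates, and set $v=(v_1+\dots+v_{16})/4$. The covariate is then
$$
\mathbf I\{|v'e|\ge b_l\sqrt{1-a_l}\}.
$$
The unit succeeds when this covariate equals 1.

*Step 2: the amplitude doubles.* Condition on the covariates of the subunits, with at least 16 successes. Then $u=(u_1+\dots+u_{16})/4$, where the $u_i$ are independent and symmetric, and $\Pr(u_i\ge m_{l-1})\ge1/4$. Hence $\Pr(u\ge2m_l)\ge4^{-16}$. Given also $u$, the probability of success is
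$$
\Phi(\gamma_lu-b_l)+\Phi(-\gamma_lu-b_l).
$$
This is even in $u$, so symmetry is preserved. It lies between $\Phi(\gamma_l|u|-b_l)$ and twice that value. It is also increasing in $|u|$, and so is at least $2\Phi(-b_l)$.

We have $(\log\Phi)'(t)\ge-t$, and $2\gamma_lm_l-b_l\le-b_l/2$ by (6). Bayes' formula therefore gives
$$
\Pr(|u|<m_l\mid\text{success})\le\frac{2\Phi(\gamma_lm_l-b_l)}{4^{-16}\,\Phi(2\gamma_lm_l-b_l)}\le2^{33}e^{-\gamma_lm_lb_l/2}\le e^{-2(3/2)^{l-1}}. \tag{7}
$$
The last step uses $\gamma_lm_lb_l/2=25(3/2)^{l-1}$ and $33\log2<23$. This establishes the property at level $l$.

*Step 3: the number of covariates.* By Chebyshev's inequality, at least 16 subunits succeed with probability at least $1/2$. Hence $\pi_l\ge\Phi(-b_l)\ge c_0e^{-b_l^2}$.

Take $n=\lceil1/(\rho\pi_L)\rceil$ independent units of level $L$. Let $x$ collect their covariates and $U$ their hidden vectors. A unit of level $l$ has $N_l=n_lN_{l-1}+1$ covariates, with $N_0=0$, so $N_l+1\le\prod_{i\le l}n_i$. By (6), the logarithm of the total number of covariates is at most
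$$
\sum_lb_l^2+O\{L+\log(1/\rho)\}\le C/\rho.
$$
Adding independent coin flips brings the number up to any $N\ge e^{C/\rho}$.

Let $v$ be the vector of the first successful unit of level $L$, or a fixed unit vector if none succeeds. Put $u=v'U$. No unit succeeds with probability at most $e^{-1/\rho}$. Since $(3/2)^{L-1}\ge\sqrt{m_L}\ge\rho^{-1/2}$, (7) gives
$$
\Pr(|u|<1/\rho)\le e^{-1/\rho}+e^{-2/\sqrt\rho}. \tag{8}
$$
Reversing the signs of all the normal variables leaves every covariate unchanged. Thus $u$ is symmetric given $x$, whether or not a unit succeeds.

*Step 4: treatment and outcome.* With new standard normal vectors $\xi_1,\xi_2$, set
$$
\eta=\tfrac12\sqrt\rho\,U+\sqrt{1-\rho/4}\,\xi_1,\qquad\varepsilon=\tfrac12\sqrt\rho\,U+\sqrt{1-\rho/4}\,\xi_2,
$$
and let $z=\mathbf I(v'\eta>0)$ and $s=\mathbf I(v'\varepsilon>0)$. Lemma 4 applies with $\gamma\ge\sqrt\rho/2$. By (8),
$$
b\ge\tfrac12\big(1-e^{-1/\rho}-e^{-2/\sqrt\rho}\big)\Big\{2\Phi\Big(\frac1{2\sqrt\rho}\Big)-1\Big\}^2\ge\tfrac12-\rho
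$$
for all sufficiently small $\rho$.

It remains to check Assumption 1. The errors have the form $AU$ plus independent noise, and each coordinate has variance one. Each row of $A$ has at most one nonzero entry, so $A'A$ is diagonal. Each coordinate of $U$ enters $\eta$, $\varepsilon$ and one covariate error at each level. Hence
$$
\|AA'\|=\sum_la_l+\rho/2\le\rho.
$$
The covariance matrix of the errors is $I+AA'-\Lambda$, where $\Lambda$ is the diagonal part of $AA'$. Both $AA'$ and $\Lambda$ lie between $0$ and $\rho I$, so Assumption 1 holds.

**Part (b).** Let $e,\xi_1,\xi_2$ be independent standard normal vectors in $\mathbb R^k$. With $a=\rho/2$, set
$$
\eta=ae+\sqrt{1-a^2}\,\xi_1,\qquad\varepsilon=ae+\sqrt{1-a^2}\,\xi_2.
$$
The covariance matrix has unit diagonal and absolute off-diagonal row sums at most $2a=\rho$, so Assumption 1 holds.

Let $x$ be the index of the coordinate of $e$ that is largest in absolute value, and let $u$ be that coordinate. Let $z$ and $s$ indicate whether the corresponding coordinates of $\eta$ and $\varepsilon$ are positive. Lemma 4 applies with $\gamma\ge\rho/2$. Moreover,
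$$
\Pr(|u|\ge\sqrt{\log k})\ge1-\exp\{-2k\Phi(-\sqrt{\log k})\}\ge1-e^{-2c_0},
$$
so $b\ge c\min(1,\rho^2\log k)$. Finally, $|u|\to\infty$ in probability as $k\to\infty$, and hence $b\to1/2$. ∎
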